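# A short proof of the Hang–Yang theorem on the sign of the Green's function of the Paneitz operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hang and Yang proved that a conformal class of positive Yamabe invariant, in dimension $n\ge5$, contains a metric of positive $Q$-curvature if and only if the Paneitz operator is invertible with positive Green's function, and that it suffices to check one pole. We prove this theorem and its three-dimensional counterpart together, in about a page, from one cutoff estimate. The same estimate gives a short proof of Li's recent theorem that $Y>0$ and $Q\ge0$, $Q\not\equiv0$ force positive scalar curvature, and extends it to dimension three.

## 1. Introduction

Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n\ge3$, $n\ne4$, with scalar curvature $R$ and Yamabe invariant $Y(g)$. Integrals are taken with respect to the volume of $g$ unless another measure is shown. Put
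$$J=\frac{R}{2(n-1)},\qquad A=\frac{\mathrm{Ric}-Jg}{n-2}.$$
The conformal Laplacian, the $Q$-curvature and the Paneitz operator are
$$L=-\frac{4(n-1)}{n-2}\Delta+R,\qquad Q=-\Delta J-2|A|^2+\frac n2J^2,$$
$$Pu=\Delta^2u+\operatorname{div}\big(4A(\nabla u)-(n-2)J\nabla u\big)+\frac{n-4}{2}Qu .$$
We write $G_L$ and $G_P$ for the Green's functions of $L$ and $P$.

**Theorem 1** (Hang–Yang [HY1]). *Let $n\ge5$ or $n=3$, and let $Y(g)>0$. The following are equivalent.*

1. *Some metric conformal to $g$ has $Q>0$.*
2. *$\ker P=0$, and $(n-4)G_P(p,q)>0$ for all $p\ne q$.*
3. *$\ker P=0$, and there is a point $p$ with $(n-4)G_P(p,q)>0$ for all $q\neq p$.*

The case $n\ge5$ is Theorem 1.1 of [HY1], and the case $n=3$ is Theorem 1.2.

### Previous proofs

For $n\geq5$, Gursky and Malchiodi [GM] proved $G_P>0$ when a single metric has $R\ge0$, $Q\ge0$ and $Q\not\equiv0$. To replace $R\geq 0$ by $Y(g)>0$, Hang and Yang established the distributional identity
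$$P\big(G_{L,p}^{\frac{n-4}{n-2}}\big)=c_n\delta_p-\frac{n-4}{(n-2)^2}\,G_{L,p}^{\frac{n-4}{n-2}}\,\big|\mathrm{Ric}_{\hat g}\big|_g^2,\qquad \hat g=G_{L,p}^{\frac4{n-2}}g, \tag{HY}$$
which is related to a computation of Humbert and Raulot [HR]. Their proof of Theorem 1 uses:

- conformal normal coordinates, an expansion of $G_L$ with four derivatives, and a cancellation in $\mathrm{Ric}_{\hat g}$, to prove (HY) and the integrability of its last term;
- unique continuation for $P$, rigidity in the volume comparison theorem, and Kuiper's theorem, to deduce a strong maximum principle;
- a Krein–Rutman argument for (2)⇒(1);
- a continuity argument in the pole for (3)⇒(2).

The simplest later proof of (1)⇒(2) that I know is the Neumann series argument of [HY2, §3]. It avoids the second item. However, it still needs (HY), together with bounds, uniform in the pole, for the error kernel in (HY) and its iterates. It refers to [HY1] for the other implications.

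In 2026, Li [Li] showed for $n\geq5$ that $Y>0$, $Q\ge0$ and $Q\not\equiv0$ imply $R>0$; see also Hang [H]. Both papers build on (HY) and [HY2], so they do not give an independent route to Theorem 1.

### What is new

The proof below uses none of the four items, and no Neumann series. It keeps two ideas from [HY1]: the test function $G_L^{(n-4)/(n-2)}$, and the idea of placing its pole at a zero of a nonnegative function. There are two new points.

First, *the identity (HY) is unnecessary.* Away from the pole the error term has a sign, so we discard it before passing to the limit and never estimate it. A smooth nonnegative function vanishes to second order at a zero, so Hölder's inequality disposes of the pole. No derivative of a Green's function is estimated.

Second, *the Green's function in (3) can itself be used as a barrier.* This gives (3)⇒(1) directly, with an explicit conformal factor, and requires no asymptotics of $G_P$.

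The whole proof is in Section 3. Section 4 contains two by-products that are not needed for it.

## 2. Notation and standard facts

To treat both ranges of dimensions at once, set
$$\mathcal P=\frac{2}{n-4}P,\qquad a=\frac{n-4}{n-2}.$$
The operator $\mathcal P$ is elliptic of order four and formally self-adjoint, and $\mathcal P1=Q$. We use three standard facts.

**(F1) Transformation laws** [B, LP, P]. For smooth positive functions $h,v$ on an open subset of $M$,
$$Lh=h^{\frac{n+2}{n-2}}\,R_{h^{4/(n-2)}g},\qquad \mathcal Pv=v^{\frac{n+4}{n-4}}\,Q_{v^{4/(n-4)}g}.$$
So condition (1) says that there is a smooth $v>0$ on $M$ with $\mathcal Pv>0$.

**(F2) The Green's function of $L$** [LP, §6]. If $Y(g)>0$, then $\Gamma_q=G_L(q,\cdot)$ exists for each $q$. On $M\setminus\{q\}$ it is smooth and positive, and $L\Gamma_q=0$. It is integrable and tends to $+\infty$ at $q$. In particular $\inf\Gamma_q>0$.

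**(F3) Linear elliptic theory.** If $\ker P=0$, then $\mathcal P$ is a bijection of $C^\infty(M)$. Its Green's function
$$K_p=\tfrac{n-4}{2}\,G_P(p,\cdot)$$
is integrable, is smooth away from $p$, and satisfies $\mathcal PK_p=\delta_p$. That is, $u(p)=\int_M K_p\,\mathcal Pu$ for all smooth $u$. (Integrability follows by duality from $|u(p)|\le C\|u\|_{W^{4,n}}\le C'\|\mathcal Pu\|_{L^n}$.)

## 3. Proof of Theorem 1

Assume $Y(g)>0$, and put $H_q=\Gamma_q^{\,a}>0$.

**Lemma.** *Let $w\in L^1(M)$ be nonnegative and smooth near a point $q$, with $w(q)=0$. Suppose that the distribution $\nu=\mathcal Pw$ is a finite signed measure. Then*
$$\int_M H_q\,d\nu\le0 .$$
*In particular, $\mathcal Pw$ cannot be a nonzero nonnegative measure.*

*Proof.* Write $H=H_q$. By (F1), the metric $H^{4/(n-4)}g=\Gamma_q^{4/(n-2)}g$ on $M\setminus\{q\}$ is scalar flat. A scalar-flat metric has $Q=-2|A|^2\le0$, so (F1) gives
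$$\mathcal PH\le0\quad\text{on }M\setminus\{q\}.$$

Moreover $H\in L^{n/(n-2)}(M)$. For $n=3$ this holds because $H=1/\Gamma_q$ is bounded. For $n\ge5$ we have $0<\frac{n(n-4)}{(n-2)^2}<1$, so $H^{n/(n-2)}\le1+\Gamma_q$. Since $\nu$ has a smooth density near $q$, the integral $\int H\,d\nu$ converges absolutely.

Fix a smooth $\chi:\mathbb R^n\to[0,1]$ that is supported in the open unit ball and equals $1$ near $0$. In normal coordinates at $q$, put $\chi_\varepsilon(x)=\chi(x/\varepsilon)$. For small $\varepsilon$, the function $\chi_\varepsilon w$ is smooth and supported in $B_\varepsilon=B_\varepsilon(q)$.

The function $(1-\chi_\varepsilon)w$ is nonnegative and has compact support in $M\setminus\{q\}$, where $H$ is smooth. Self-adjointness therefore gives
$$\int_M H\,d\nu-\int_M H\,\mathcal P(\chi_\varepsilon w)=\int_M(1-\chi_\varepsilon)\,w\,\mathcal PH\le0. \tag{3.1}$$

Since $w\ge0$ and $w(q)=0$, we also have $\nabla w(q)=0$. Hence on $B_\varepsilon$, for $0\le k\le4$,
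$$|\nabla^kw|\le C\varepsilon^{2-k},\qquad|\nabla^k\chi_\varepsilon|\le C\varepsilon^{-k}.$$
The Leibniz rule gives $|\mathcal P(\chi_\varepsilon w)|\le C\varepsilon^{-2}$. By (3.1) and Hölder's inequality,
$$\int_M H\,d\nu\le C\varepsilon^{-2}\int_{B_\varepsilon}H\le C'\,\|H\|_{L^{n/(n-2)}(B_\varepsilon)}\longrightarrow0\qquad(\varepsilon\to0).\qquad\square$$

**(1)⇒(2).** Take a smooth $v>0$ with $\mathcal Pv>0$. We claim that
$$u\in C^\infty(M),\quad\mathcal Pu\ge0\quad\Longrightarrow\quad u\ge0. \tag{3.2}$$
Otherwise $t=\max_M(-u/v)$ is positive. Then $w=u+tv$ is nonnegative, has a zero, and satisfies $\mathcal Pw\ge t\,\mathcal Pv>0$. This contradicts the Lemma.

Applying (3.2) to $\pm u$ for $u\in\ker P$ shows that $\ker P=0$. By (F3) and (3.2), $\int_M K_pf\ge0$ for every smooth $f\ge0$, so $K_p\ge0$. Since $\mathcal PK_p=\delta_p$, the Lemma shows that $K_p$ has no zero in $M\setminus\{p\}$.

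**(2)⇒(3)** is trivial.

**(3)⇒(1).** Let $u$ be the smooth solution of $\mathcal Pu=1$. By (F1) it suffices to show that $u>0$.

We have $u(p)=\int_M K_p>0$, so the compact set $Z=\{u\le0\}$ does not contain $p$. If $Z$ is nonempty, then
$$t=\max_Z\,(-u/K_p)\ge0$$
is attained at some $q\ne p$. The function $w=u+tK_p$ is nonnegative on $M\setminus\{p\}$, is smooth near $q$, and vanishes at $q$. But $\mathcal Pw=1+t\delta_p$, which contradicts the Lemma. Hence $Z$ is empty, and $u^{4/(n-4)}g$ has positive $Q$-curvature. $\blacksquare$

**Remark.** The proof of (3.2), and hence of (2), works unchanged if we only know that $\mathcal Pv\ge0$ and $\mathcal Pv\not\equiv0$. In particular it applies with $v=1$ when $Q\ge0$ and $Q\not\equiv0$.

## 4. Two by-products

In this section assume that
$$Y(g)>0,\qquad Q\ge0,\qquad Q\not\equiv0. \tag{4.1}$$
By the Remark, $\mathcal P$ is invertible and (3.2) holds.

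### Positivity of the scalar curvature

**Theorem 2.** *If $n\ge5$ or $n=3$, then (4.1) implies $R>0$.*

For $n\ge5$ this is due to Li [Li, Theorem 1.2], whose proof uses (HY), a spectral radius, the Krein–Rutman theorem and the continuity argument of [GM]. I have not found the case $n=3$ in the literature. Inequality (4.2) below is a linear variant of Li's observation that positive superpositions of the functions $H_q$ define metrics of nonnegative scalar curvature.

*Proof.* Let $D=-\frac{4(n-1)}{n-4}\Delta+R$, and fix a smooth $\psi\ge0$. We first show that
$$\int_M H_q\,D\psi\ge0\qquad\text{for every }q. \tag{4.2}$$
For smooth $h>0$, the chain rule gives
$$D(h^a)=h^{a-1}Lh+\frac{8(n-1)}{(n-2)^2}\,h^{a-2}|\nabla h|^2\ \ge\ h^{a-1}Lh .$$

We apply this to truncations of $\Gamma_q$. Let $\theta$ be smooth, concave and nondecreasing on $[0,\infty)$, with $\theta(s)=s$ for $s\le1$ and $\theta$ constant for $s\ge2$. For $k\ge1$, the function $h_k=k\,\theta(\Gamma_q/k)$ is positive and extends smoothly across $q$. Write $s=\Gamma_q/k$. Since $\theta''\le0$ and $0\le\theta-s\theta'\le\theta$,
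$$Lh_k\ge kR\,\big(\theta(s)-s\theta'(s)\big)\ge-|R|\,h_k\,\mathbf 1_{\{\Gamma_q>k\}}.$$
Therefore
$$\int_M h_k^a\,D\psi=\int_M\psi\,D(h_k^a)\ge-\int_{\{\Gamma_q>k\}}|R|\,\psi\,h_k^a .$$
From $\min(1,\Gamma_q)\le h_k\le\Gamma_q$ we get $h_k^a\le1+H_q$. Also $h_k^a\to H_q$ away from $q$. Dominated convergence now gives (4.2).

Next solve $\mathcal Pu=D\psi$. If $\min u=u(q)=-t<0$, then the Lemma applied to $u+t$, together with (4.2), gives
$$0\ge\int_M H_q\,(D\psi+tQ)\ge t\int_M H_q\,Q>0,$$
which is absurd. So $u\ge0$, and
$$\int_M R\psi=\int_M D\psi=\int_M\mathcal Pu=\int_M Qu\ge0 .$$
Since $\psi\ge0$ was arbitrary, $R\ge0$.

Finally, as in [GM], we have $-\Delta J+\frac n2J^2\ge Q\ge0$. The second-order strong maximum principle gives $J>0$ or $J\equiv0$, and $Y(g)>0$ excludes the latter. $\blacksquare$

### The sharp comparison of Green's functions

The inequalities in [HY1, Propositions 1.1 and 1.2] also follow without (HY). We need only the standard leading term
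$$\Gamma_p=(\beta+o(1))\,d(p,\cdot)^{2-n},\qquad\beta=\frac1{4n(n-1)\omega_n},$$
where $\omega_n$ is the volume of the unit ball of $\mathbb R^n$. We do not revisit the equality cases of those propositions, which are not part of Theorem 1.

**Proposition 3** (Hang–Yang). *Under (4.1), $G_L^{\,a}\le c_nG_P$ off the diagonal, where $c_n=2n(n-2)(n-4)\,\omega_n\,\beta^a$.*

*Proof.* Let $f\ge0$ be smooth and let $u=\mathcal P^{-1}f$, so that $u\ge0$ by (3.2). Inequality (3.1) did not use the vanishing of $w$ at the pole. With the cutoff centred at $p$, it gives
$$\int_M H_p\,f\le\int_M H_p\,\mathcal P(\chi_\varepsilon u).$$
Substitute $x=\varepsilon y$ on the right, and let $\Delta_0$ be the Euclidean Laplacian. On $\{|y|\le1\}$, as $\varepsilon\to0$,
$$\varepsilon^4\,\mathcal P(\chi_\varepsilon u)(\varepsilon y)\to\tfrac2{n-4}\,u(p)\,\Delta_0^2\chi(y)\ \text{ uniformly},\qquad\varepsilon^{n-4}H_p(\varepsilon y)\to\beta^a|y|^{4-n}\ \text{ in }L^1 .$$
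Since $\Delta_0^2|y|^{4-n}=2n(n-2)(n-4)\,\omega_n\delta_0$, we obtain
$$\int_M H_p\,f\le\frac{2c_n}{n-4}\,u(p)=c_n\int_M G_P(p,\cdot)\,f .$$
As $f\ge0$ was arbitrary, the claim follows. $\blacksquare$

## References

[B] T. Branson, *Differential operators canonically associated to a conformal structure*, Math. Scand. 57 (1985), 293–345.

[GM] M. J. Gursky and A. Malchiodi, *A strong maximum principle for the Paneitz operator and a non-local flow for the Q-curvature*, J. Eur. Math. Soc. 17 (2015), 2137–2173.

[H] F. Hang, *A remark on the fourth order Q curvature on manifolds with dimension at least 5*, arXiv:2608.30073.

[HY1] F. Hang and P. C. Yang, *Sign of Green's function of Paneitz operators and the Q curvature*, Int. Math. Res. Not. (2015); arXiv:1411.3924.

[HY2] F. Hang and P. C. Yang, *Lectures on the fourth-order Q curvature equation*, in Geometric Analysis Around Scalar Curvatures, Lect. Notes Ser. Inst. Math. Sci. 31 (2016), 1–33; arXiv:1509.03003.

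[HR] E. Humbert and S. Raulot, *Positive mass theorem for the Paneitz–Branson operator*, Calc. Var. Partial Differential Equations 36 (2009), 525–531.

[LP] J. M. Lee and T. H. Parker, *The Yamabe problem*, Bull. Amer. Math. Soc. 17 (1987), 37–91.

[Li] M. Li, *On the positivity of Yamabe invariant and Paneitz operator*, arXiv:2608.09279.

[P] S. Paneitz, *A quartic conformally covariant differential operator for arbitrary pseudo-Riemannian manifolds (summary)*, SIGMA 4 (2008), Paper 036.
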